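\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bn}{\mathrm{b}}
\newcommand{\eps}{\varepsilon}

\title[Integral means of functions with values in a domain]{Integral means of functions with values in a domain and a problem of Hayman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the integral means of holomorphic maps from the unit disk into an arbitrary hyperbolic domain in terms of Euclidean geometry. The estimate extends the Ahlfors--Carleman distortion inequality to domains whose complement may be discrete. It solves Problem 5.2 of Hayman's 1967 list: a function omitting a sequence $w_n\to\infty$ with $\sum\log^2|w_{n+1}/w_n|<+\infty$ has Taylor coefficients $O(n)$, and this condition on the moduli is exact. We also show that Baernstein's symmetrization inequality for integral means does not extend to multiply connected domains. In fact, for every $p>0$, circular symmetrization can turn a domain whose covering map lies outside a Bergman space $A^p_\alpha$ into one whose covering map belongs to it.
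\end{abstract}

\maketitle

\section{Introduction}

How much does the range of a holomorphic function on the unit disk $\D$ say about its size? Given a domain $\Omega\subset\C$, one wants to bound the Taylor coefficients and the means
$$M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^pd\theta\right)^{1/p},\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|,$$
of the functions $f\in\Hol(\D,\Omega)$. A closely related task is to decide whether all these functions lie in the Bergman space $A^p_\alpha$, defined for $p>0$ and $\alpha>-1$ by the condition $\int_\D|f|^p(1-|z|^2)^\alpha dA<+\infty$. Following \cite{BCZ}, we write
$$\bn_\alpha(\Omega)=\sup\left(\{0\}\cup\{p>0:\Hol(\D,\Omega)\subset A^p_\alpha\}\right).$$

The growth of $M_\infty$ is governed by the hyperbolic distance of $\Omega$. Contreras, Cruz-Zamorano and Rodr\'iguez-Piazza \cite{CCR} used this to compute the Bergman number $\bn(\Omega)$, which they showed to be the limit of $\bn_\alpha(\Omega)/(\alpha+2)$ as $\alpha\to+\infty$. Their argument passes through $M_\infty$, and it places $\bn_\alpha(\Omega)$ between $(\alpha+1)\bn(\Omega)$ and $(\alpha+2)\bn(\Omega)$. They point out that a criterion for a fixed space $A^p_\alpha$, such as that of \cite{BKK} for conformal maps, is missing for general domains. The present article deals with the means of finite order.

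The classical test case is a function that omits only a sequence $w_n\to\infty$, ordered by modulus. Cartwright \cite{Cartwright} proved that $M_\infty(r,f)=O((1-r)^{-2-\eps})$ for every $\eps>0$ if $|w_{n+1}/w_n|\to1$. Hayman removed the $\eps$ under the hypothesis $\sum\log^2|w_{n+1}/w_n|<+\infty$; see \cite[Chapter 5]{HL}. In \cite[Problem 5.2]{Hayman} he asked whether this hypothesis also gives $M_1(r,f)=O((1-r)^{-1})$ and coefficients $O(n)$, as for the Koebe function. Hayman and Weitsman \cite{HW} obtained these bounds when a value is omitted on \emph{every} circle about the origin. Baernstein and Rochberg \cite{BR} obtained them with a loss of $\eps$ in the exponents under Cartwright's hypothesis. To our knowledge the problem itself has remained open. We solve it.

\begin{theorem}\label{thm:hayman}
Let $0<r_1<r_2<\cdots$ tend to infinity. Let $\mathcal F$ be the class of holomorphic functions $f(z)=\sum a_nz^n$ on $\D$ that omit at least one value on each circle $|w|=r_n$. Then the following are equivalent:
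\begin{enumerate}[\hspace{0.5cm}\rm(a)]
\item $\sum_n\log^2(r_{n+1}/r_n)<+\infty$.
\item $M_p(r,f)=O((1-r)^{1/p-2})$ for all $f\in\mathcal F$ and all $p\in(1/2,+\infty]$.
\item The bound in {\rm(b)} holds in $\mathcal F$ for some $p\in(1/2,+\infty]$.
\item $a_n=O(n)$ for all $f\in\mathcal F$.
\end{enumerate}
\end{theorem}

The new assertion is that (a) implies (b) and (d). Its difficulty is that the omitted set is polar, so there is no Green function and harmonic measure does not see the omitted values. We overcome this with a distortion theorem that holds for every hyperbolic domain. To state it, put $\varrho(w)=0$ for $w\notin\Omega$, and
$$\varrho(w)=\inf\left\{|w-a|\left(1+\left|\log\left|\frac{w-a}{b-a}\right|\right|\right)^2:a,b\notin\Omega,\ a\ne b\right\},\qquad w\in\Omega.$$
This is a variant of the quantity of Beardon and Pommerenke \cite{BP}. Let $K>0$. Cut the circle $|w|=R$ at one or more points into finitely many arcs $I$, of length $|I|$ and with endpoints $w_I',w_I''$. Taking the infimum over all ways of cutting, define
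$$\Theta_K(R)=\frac1R\,\inf\,\max_I\bigl(|I|+K\varrho(w_I')+K\varrho(w_I'')\bigr)$$
if this number is less than $3\pi$, and $\Theta_K(R)=+\infty$ otherwise. Finally, fix $R_0>\dist(0,\Omega)$ and let
$$H_K(R)=\pi\int_{R_0}^R\frac{dt}{t\,\Theta_K(t)}.$$
If cuts are allowed only outside $\Omega$, this is the familiar integral of Ahlfors, Carleman and Tsuji \cite{Tsuji}. The point is that we may also cut inside $\Omega$, at the price $K\varrho$.

\begin{theorem}\label{thm:euclid}
Let $\Omega\subset\C$ be an unbounded hyperbolic domain, let $q>1$, and put $K=200/\min\{q-1,1/2\}$.
\begin{enumerate}[\hspace{0.5cm}\rm(a)]
\item If $\int^{+\infty}R^{p-1}e^{-qH_K(R)}dR<+\infty$, then $\Hol(\D,\Omega)\subset A^p_{q-2}$.
\item If $\gamma>0$ and $H_K(R)\ge\gamma^{-1}\log R-O(1)$ as $R\to+\infty$, then every $f\in\Hol(\D,\Omega)$ satisfies $M_p(r,f)=O((1-r)^{1/p-\gamma})$ for $q/\gamma<p\le+\infty$.
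\end{enumerate}
\end{theorem}

The exponents in both parts are sharp for sectors. The proof rests on the sum of $\log^q(1/|z|)$ over a fiber of the universal covering map. This sum gives an exact criterion for $\Hol(\D,\Omega)\subset A^p_{q-2}$ (Proposition \ref{prop:criterion}), and its $q$-th root turns out to be a usable substitute for the Green function.

One might have expected to prove Theorem \ref{thm:hayman} by moving the omitted values to the negative axis. Recall that the circular symmetrization $\Omega^*$ meets each circle $|w|=R$ in the whole circle if $\Omega$ does. Otherwise it meets it in the open arc centered at $R$ whose length is the length of $\Omega\cap\{|w|=R\}$. Let $f\in\Hol(\D,\Omega)$, and let $F$ be a universal covering map of $\Omega^*$ with $F(0)=|f(0)|$. Baernstein \cite{Baernstein} proved that
\begin{equation}\label{eq:baernstein}
\int_0^{2\pi}\Phi(\log|f(re^{i\theta})|)\,d\theta\le\int_0^{2\pi}\Phi(\log|F(re^{i\theta})|)\,d\theta,\qquad 0<r<1,
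\end{equation}
for all convex non-decreasing $\Phi\colon\R\to\R$, provided that $\Omega^*$ is simply connected. For multiply connected $\Omega^*$ he obtained only the limiting case $r\to1$. Weitsman \cite{Weitsman} later proved $M_\infty(r,f)\le M_\infty(r,F)$ for all $r$ without any assumption on connectivity. Consequently, symmetrization increases neither the Hardy number nor $\bn(\Omega)$; the second fact is used in \cite{BK}. We show that the case left open between these two theorems is false.

\begin{theorem}\label{thm:symm}
\begin{enumerate}[\rm(a)]
\item There is a domain $\Omega=\D\setminus\{a,b\}$, with a universal covering map $f$ fixing the origin, such that \eqref{eq:baernstein} fails at radii arbitrarily close to $1$ for every convex non-decreasing $\Phi$ that is not constant on $(-\infty,0]$.
\item For every $p>0$ there are $\alpha>-1$ and a domain $\Omega$ with
$$\bn_\alpha(\Omega)<p<\bn_\alpha(\Omega^*).$$
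In particular, $M_p(r,f)/M_p(r,F)$ can be unbounded.
\end{enumerate}
\end{theorem}

Section \ref{sec:prelim} collects the known facts that we use. The counting function is studied in Section \ref{sec:counting}. We prove Theorem \ref{thm:euclid} in Section \ref{sec:distortion} and deduce Theorem \ref{thm:hayman} in Section \ref{sec:sequence}. Sections \ref{sec:means} and \ref{sec:bergman} contain the two parts of Theorem \ref{thm:symm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Covering maps and integral means}
A domain is hyperbolic if it omits at least two points. It then has a universal covering map $F\colon\D\to\Omega$, and $F(0)\in\Omega$ can be prescribed. If $f\in\Hol(\D,\Omega)$ and $f(0)=F(0)$, Littlewood's subordination theorem gives $M_p(r,f)\le M_p(r,F)$. Since $A^p_\alpha$ is invariant under automorphisms of $\D$, we have $\Hol(\D,\Omega)\subset A^p_\alpha$ exactly when $F\in A^p_\alpha$. We will use the Hardy--Stein identity in the following form (see \cite{ESS}):
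\begin{equation}\label{eq:stein}
M_p(r,F)^p=|F(0)|^p+\frac{p^2}{2\pi}\int_\C|w|^{p-2}\sum_{F(z)=w}\log^+\frac r{|z|}\,dA(w).
\end{equation}
If $W\ge0$ is bounded and subharmonic in $\{|w|>R_1\}$, then $\max_{|w|=R}W$ is non-increasing, and the Poisson formula gives
\begin{equation}\label{eq:poisson}
\max_{|w|=2R}W\le\frac3{2\pi}\int_0^{2\pi}W(Re^{i\theta})\,d\theta,\qquad R>R_1.
\end{equation}

\subsection{The hyperbolic metric}
We write $\lambda_\Omega$ and $d_\Omega$ for the hyperbolic density and distance, normalized by $\lambda_\D(z)=2/(1-|z|^2)$. By the theorem of Hempel and Jenkins \cite{Hempel,Jenkins}, whose sharp constant $4.37\ldots$ we round up, any two distinct points $a,b\notin\Omega$ give
\begin{equation}\label{eq:hempel}
\frac1{\lambda_\Omega(w)}\le|w-a|\left(5+\left|\log\left|\frac{w-a}{b-a}\right|\right|\right),\qquad w\in\Omega.
\end{equation}
The expansion of the modular function at a cusp shows that
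\begin{equation}\label{eq:cusp}
\frac1{|w|\lambda_{\C\setminus\{0,1\}}(w)}=\bigl|\log|w|\bigr|+\log16+o(1),\qquad w\to0\text{ or }w\to\infty.
\end{equation}
Always $\lambda_\Omega\le2/\dist(\cdot,\partial\Omega)$. Near an isolated point $a$ of $\C\setminus\Omega$, the function $\lambda_\Omega^2$ is integrable and $\Delta\log\lambda_\Omega=\lambda_\Omega^2-2\pi\delta_a$ in the sense of distributions. If $E$ is a discrete closed subset of $\Omega$, the Schwarz lemma yields
\begin{equation}\label{eq:coth}
1\le\frac{\lambda_{\Omega\setminus E}(w)}{\lambda_\Omega(w)}\le\coth\frac{d_\Omega(w,E)}2.
\end{equation}
By Hejhal's theorem \cite{Hejhal}, if hyperbolic domains $\Omega_n$ converge to a hyperbolic kernel $\Omega$, then $\lambda_{\Omega_n}\to\lambda_\Omega$ at every point of $\Omega$.

\subsection{The exponent of convergence}
Let $\delta(\Omega)$ be the infimum of those $s$ for which $\sum_{F(z)=F(0)}(1-|z|)^s$ converges. It is a conformal invariant of $\Omega$. Beardon \cite{Beardon} proved that $\delta(\Omega)<1$ if the covering group is finitely generated and of the second kind. This is the case for a disk with finitely many punctures. By the theorem of Elstrodt, Patterson and Sullivan \cite{Sullivan},
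\begin{equation}\label{eq:EPS}
\inf_{0\ne\chi\in C_c^\infty(\Omega)}\frac{\int|\nabla\chi|^2dA}{\int\chi^2\lambda_\Omega^2\,dA}=\delta'(1-\delta'),\qquad\delta'=\max\{\delta(\Omega),1/2\}.
\end{equation}

\section{The counting function of a domain}\label{sec:counting}

Fix a universal covering map $F$ of $\Omega$, and put $w_0=F(0)$ and $\lambda=\lambda_\Omega$. For $q>1$ and $w\ne w_0$ define
$$N_q(w)=\sum_{F(z)=w}\left(\log\frac1{|z|}\right)^q,\qquad U=N_q^{1/q}.$$
Both functions vanish outside $\Omega$. The first is Shapiro's generalized counting function \cite{Shapiro}. For $q=1$ the sum would be the Green function of $\Omega$, which is infinite when the complement is polar.

\begin{lemma}\label{lem:U}
The function $U$ is continuous and subharmonic in $\C\setminus\{w_0\}$, is $O(\log(1/|w-w_0|))$ near $w_0$, and tends to $0$ at infinity. In $\Omega\setminus\{w_0\}$ it is smooth and positive, and
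\begin{equation}\label{eq:U}
U\Delta U\ge c\,(\lambda^2U^2-|\nabla U|^2),\qquad0\le c\le q-1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the covering group. Sufficiently small hyperbolic disks of equal radii about the points $g^{-1}(0)$, $g\in\Gamma$, are disjoint. Hence, for $s>1$ and $z\in\D$,
$$\sum_{g\in\Gamma}e^{-sd_\D(0,g(z))}\le C\int_\D e^{-sd_\D(\xi,z)}\lambda_\D(\xi)^2dA(\xi)=C_s<+\infty.$$
Away from the origin, $\log(1/|z|)$ is comparable to $e^{-d_\D(0,z)}$. Taking $1<s<q$, we get $N_q(w)\le Ce^{-(q-s)d_\Omega(w_0,w)}$ outside any neighborhood of $w_0$. So $U$ tends to $0$ at $\partial\Omega$ and at infinity. Near $w_0$ only one term of the sum is unbounded, and it has the stated size.

Locally in $\Omega\setminus\{w_0\}$ we can write $N_q=\sum h_j^q$, where $h_j=\log(1/|F_j^{-1}|)$ and the $F_j^{-1}$ are the branches of the inverse of $F$. The $h_j$ are positive and harmonic, so the series may be differentiated termwise by Harnack's inequality. Since the $\ell^q$ norm is convex, $U=\|(h_j)\|_{\ell^q}$ is subharmonic there. Its extension by zero is subharmonic as well.

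A computation in $\D$ gives $|\nabla h_j|=\lambda\sinh h_j\ge\lambda h_j$. Therefore
$$\Delta N_q=q(q-1)\sum h_j^{q-2}|\nabla h_j|^2\ge q(q-1)\lambda^2N_q.$$
Substituting $N_q=U^q$ gives \eqref{eq:U} for $c=q-1$. The case $c=0$ is subharmonicity, and the other cases follow by taking convex combinations.
\end{proof}

The next criterion is a short consequence of the change of variables used for composition operators in \cite{Shapiro,Smith}. It has the same form as the criterion of \cite{BKK}, with the whole fiber in place of its point nearest to the origin.

\begin{proposition}\label{prop:criterion}
Let $\Omega$ be an unbounded hyperbolic domain, $p>0$, $\alpha>-1$, and $m(R)=\max_{|w|=R}N_{\alpha+2}(w)$. Then $\Hol(\D,\Omega)\subset A^p_\alpha$ if and only if $\int^{+\infty}R^{p-1}m(R)\,dR<+\infty$. Consequently,
$$\bn_\alpha(\Omega)=\liminf_{R\to+\infty}\frac{-\log m(R)}{\log R}.$$
\end{proposition}

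\begin{proof}
Let $q=\alpha+2$. Integrating \eqref{eq:stein} we obtain
$$\int_0^1\bigl(M_p(r,F)^p-|w_0|^p\bigr)\left(\log\frac1r\right)^\alpha\frac{dr}r=\frac{p^2}{2\pi q(q-1)}\int_\C|w|^{p-2}N_q(w)\,dA(w).$$
The left side is finite exactly when $F\in A^p_\alpha$. The integral on the right converges over bounded sets, and near infinity we apply \eqref{eq:poisson} to $N_q$. The formula for $\bn_\alpha$ follows because $m(R)$ is non-increasing for $R>|w_0|$.
\end{proof}

\section{A distortion theorem for general domains}\label{sec:distortion}

We now estimate $U$ by Carleman's method. That method normally requires a zero of the function on each circle. Inequality \eqref{eq:U} will take the place of such a zero wherever $\varrho$ is small.

Note first that $\varrho$ is upper semicontinuous, so $\Theta_K$ is measurable. Moreover $\varrho\ge\dist(\cdot,\C\setminus\Omega)$. Since $\Omega$ is connected and unbounded, it follows that $1/\Theta_K$ is locally bounded on $[R_0,+\infty)$.

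\begin{theorem}\label{thm:distortion}
Let $\Omega$, $q$ and $K$ be as in Theorem \ref{thm:euclid}. There is $C>0$ such that $U(w)\le Ce^{-H_K(|w|/2)}$ whenever $|w|$ is large.
\end{theorem}

\begin{proof}
Put $c=\min\{q-1,1/2\}$, so that $K=200/c$. We use the coordinates $w=e^{t+i\theta}$, in which the hyperbolic density is $\Lambda=|w|\lambda$. Fix $t_0$ with $e^{t_0-1}>\max\{|w_0|,R_0\}$, and work in $t\ge t_0-1$.

For $\eps>0$ let $V=(U-\eps)^+$. Its support is a compact subset of $\Omega$, and $V^2$ has a Lipschitz gradient. Almost everywhere, $\mathcal E=\frac12\Delta(V^2)$ equals $|\nabla V|^2+V\Delta U$ on $\{V>0\}$ and vanishes elsewhere. Multiplying \eqref{eq:U} by $V/U\le1$, we see that both
\begin{equation}\label{eq:E}
\mathcal E\ge|\nabla V|^2\qquad\text{and}\qquad\mathcal E\ge\tfrac12|\nabla V|^2+c\Lambda^2V^2
\end{equation}
hold almost everywhere.

\emph{Step 1: an inequality on one circle.} Let $R=e^t$, where $t$ lies outside a null set and $\Theta_K(R)<+\infty$. Take $0<\nu<\pi/\Theta_K(R)$. We claim that
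\begin{equation}\label{eq:circle}
\int_0^{2\pi}\mathcal E\,d\theta\ge2\nu\int_0^{2\pi}V|V_t|\,d\theta,\qquad\int_0^{2\pi}\mathcal E\,d\theta\ge\nu^2\int_0^{2\pi}V^2d\theta.
\end{equation}
Choose cuts that almost realize $\Theta_K(R)$. For a cut point $w\in\Omega$, choose $a,b$ that almost realize $\varrho(w)$, and put
$$x=\frac{|w-a|}R,\qquad\ell=1+\left|\log\left|\frac{w-a}{b-a}\right|\right|,\qquad\omega=x\ell^2.$$
By \eqref{eq:hempel}, $\Lambda\ge1/(9x\ell)$ at the points of $\Omega$ on the circle within angular distance $x/2$ of $w$. For a cut point outside $\Omega$, put $\ell=1$ and take $\omega=x>0$ so small that $V$ vanishes near those points.

Let one of the arcs be parametrized by $0\le\theta\le s$, and give the indices $0$ and $1$ to the data at its endpoints. The choices can be made so that, on every arc,
$$\nu(s+K\omega_0+K\omega_1)\le\pi.$$
The function $\phi_0(\theta)=\nu\cot(\nu(\theta+K\omega_0))$ then satisfies
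$$\phi_0'+\phi_0^2+\nu^2=0,\qquad-\frac1{K\omega_1}\le\phi_0\le\frac1{K\omega_0}\qquad\text{on }[0,s].$$
With $m_j=2/(K\omega_jx_j)$, define
$$\phi(\theta)=\max\bigl\{\min\{\phi_0(\theta),m_0\theta\},-m_1(s-\theta)\bigr\}.$$
This function is Lipschitz, and $\phi(0)\le0\le\phi(s)$.

On the set where $\phi=\phi_0$, the first inequality in \eqref{eq:E} and $V_\theta^2\ge2\phi VV_\theta-\phi^2V^2$ give, almost everywhere,
$$\mathcal E\ge(\phi V^2)_\theta+V_t^2+\nu^2V^2.$$
At a point where $\phi\ne\phi_0$, there is $j\in\{0,1\}$ such that the point is within $x_j/2$ of the $j$-th endpoint, $\phi'=m_j$, and $|\phi|\le1/(K\omega_j)$. Also $\nu\le\pi/(K\omega_j)$. So, if $V>0$ there,
$$\phi'+2\phi^2+2\nu^2\le\left(\frac2K+\frac{22}{K^2}\right)\frac1{x_j^2\ell_j^2}\le\frac c{81x_j^2\ell_j^2}\le c\Lambda^2.$$
Now the second inequality in \eqref{eq:E} and $\frac12V_\theta^2\ge2\phi VV_\theta-2\phi^2V^2$ give
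$$\mathcal E\ge(\phi V^2)_\theta+\tfrac12V_t^2+2\nu^2V^2.$$
In both cases $\mathcal E-(\phi V^2)_\theta$ is at least $2\nu V|V_t|$ and at least $\nu^2V^2$. The integral of $(\phi V^2)_\theta$ over $[0,s]$ is non-negative. Adding over the arcs proves \eqref{eq:circle}.

\emph{Step 2: integration in $t$.} Put $\nu(t)=\pi/\Theta_K(e^t)$ and $I(t)=\int_0^{2\pi}V^2d\theta$. Then $I'$ is Lipschitz and $I''=2\int\mathcal E\,d\theta$ almost everywhere. By \eqref{eq:circle},
$$I''\ge2\nu|I'|,\qquad I''\ge2\nu^2I.$$
The function $I$ is convex and eventually zero, hence non-increasing, and $|I'(t_0)|\le I(t_0-1)$. The first inequality yields
$$|I'(t)|\le I(t_0-1)\exp\left(-2\int_{t_0}^t\nu\right),\qquad t\ge t_0.$$
Suppose that $\int_{t_0}^t\nu\ge1$, and choose $t'\in[t_0,t]$ with $\int_{t'}^t\nu=1$. At every point either $\nu=0$ or $\nu>1/3$, so the second inequality yields
$$|I'(t')|\ge2I(t)\int_{t'}^t\nu^2\ge\tfrac23I(t).$$
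We conclude that $I(t)\le\frac32e^2I(t_0-1)\exp(-2\int_{t_0}^t\nu)$. This also holds when $\int_{t_0}^t\nu<1$, because $I$ is non-increasing. Let $\eps\to0$ and apply \eqref{eq:poisson} to $U^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euclid}]
Part (a) follows from Theorem \ref{thm:distortion} and Proposition \ref{prop:criterion}.

For (b) it is enough to treat $F$. We combine the decay of the counting function with a bound for the maximum modulus, in the spirit of \cite{HW}. We have $U(w)\le C|w|^{-1/\gamma}$ for large $|w|$. Put $\tau=\log(1/r)$. If $|z|=r$, then $\tau\le U(F(z))$, so $M_\infty(r,F)\le C\tau^{-\gamma}$ for $r$ near $1$.

Next, $\log^+(r/|z|)\le\tau^{1-q}\log^q(1/|z|)$ for all $z\in\D$. Thus the sum in \eqref{eq:stein} is at most $\tau^{1-q}N_q(w)$, and it vanishes for $|w|>M_\infty(r,F)$. For $q/\gamma<p<+\infty$ we get
$$M_p(r,F)^p\le C\tau^{1-q}\left(1+\int_1^{C\tau^{-\gamma}}R^{p-1-q/\gamma}dR\right)\le C\tau^{1-\gamma p}.\qedhere$$
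\end{proof}

\begin{remark}
Let $0<\beta<\pi$, and let $\Omega$ be the plane without the points of $\Z+i\Z$ that lie outside the closed sector $|\arg w|\le\beta$. Betsakos and Karamanlis \cite{BK} showed that $\bn(\Omega)=\pi/(2\beta)$. Here $\varrho$ is bounded outside the open sector, so $\Theta_K(R)\le2\beta+O(1/R)$. By Theorem \ref{thm:euclid} and comparison with the sector, $\Hol(\D,\Omega)\subset A^p_\alpha$ if and only if $p<(\alpha+2)\pi/(2\beta)$.
\end{remark}

\section{Functions omitting a sequence of values}\label{sec:sequence}

In this section $t_n=\log r_n$ and $\delta_n=t_{n+1}-t_n$. The arguments of the omitted values are arbitrary, so two consecutive ones may be far apart. This makes cuts near them more expensive, but it also shortens the longest arc. The next lemma shows that the second effect pays for the first.

\begin{lemma}\label{lem:sequence}
Let $|w_n|=r_n$, let $\Omega=\C\setminus\{w_n:n\ge1\}$, and let $K>0$. If $\delta_n$ is sufficiently small in terms of $K$, then
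$$\Theta_K(R)\le2\pi+(2+32K^2)\delta_n,\qquad r_n\le R\le r_{n+1}.$$
\end{lemma}

\begin{proof}
Cut the circle at $w'=Rw_n/r_n$ and $w''=Rw_{n+1}/r_{n+1}$, and let $\vartheta\in[0,\pi]$ be the angle between these points. Put $d=|w_{n+1}-w_n|$. For $\delta_n\le1$, both $|w'-w_n|$ and $|w''-w_{n+1}|$ are at most $r_{n+1}-r_n$, and
$$r_{n+1}-r_n\le\min\{2R\delta_n,d\},\qquad d\le R(\vartheta+2\delta_n).$$
Since $x(1+\log(d/x))^2\le4\sqrt{xd}$ for $0<x\le d$, it follows that
$$\frac KR\bigl(\varrho(w')+\varrho(w'')\bigr)\le8K\sqrt{2\delta_n(\vartheta+2\delta_n)}\le\vartheta+2\delta_n+32K^2\delta_n.$$
The longest arc has angular length $2\pi-\vartheta$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hayman}]
(a) $\Longrightarrow$ (b). Let $f\in\mathcal F$ omit $w_n$, where $|w_n|=r_n$. Given $p>1/2$, choose $1<q<2p$. By Lemma \ref{lem:sequence}, $\pi/\Theta_K(R)\ge\frac12-C\delta_n$ for $R\in[r_n,r_{n+1}]$ and $n$ large. Therefore
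$$H_K(R)\ge\tfrac12\log R-C\sum_n\delta_n^2-O(1),$$
and Theorem \ref{thm:euclid}(b) applies with $\gamma=2$.

Clearly (b) implies (c). It also implies (d), because $|a_n|\le r^{-n}M_1(r,f)$ with $r=1-1/n$. Either of (c) and (d) gives $M_\infty(r,f)=O((1-r)^{-2})$ for all $f\in\mathcal F$. In the case of (c) this follows from $M_\infty(r,f)\le C(1-r)^{-1/p}M_p((1+r)/2,f)$. It remains to show that this growth bound fails in $\mathcal F$ when $\sum\delta_n^2=+\infty$. This part belongs to the classical theory of the maximum modulus, and we include a short proof.

Let $S=\{x+iy:|y|<\pi\}$ and $s_n=\frac12\min\{\delta_n,1\}$. Let $B_n$ be the open disk of radius $s_n$ centered at $\frac12(t_n+t_{n+1})+i\pi$. Adding to $S$ all the $B_n$ and their reflections in $\R$ produces a simply connected domain $S'$. Let $\Psi\colon S'\to S$ be the conformal map that is real and increasing on $\R$ and fixes $0$.

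The function $k=y-\operatorname{Im}\Psi$ is bounded and harmonic in $0<y<\pi$. It vanishes on $\R$, and its boundary values $k(x+i\pi)$ are non-negative, so $k\ge0$. Hence the function $\pi-\operatorname{Im}\Psi$, which is positive and harmonic in $B_n$, is at least $s_n/2$ at the point $s_n/2$ below the center. By Harnack's inequality, $k(x+i\pi)\ge cs_n$ on the middle half of the horizontal diameter of $B_n$. As $\sum s_n^2=+\infty$, we get $\int_1^{+\infty}k(x+i\pi)\,dx=+\infty$.

On $\R$ we have $1-\Psi'=k_y$. By the Poisson formula for the strip, this is the convolution of $k(\cdot+i\pi)$ with a positive continuous kernel. Thus
$$T-\Psi(T)\ge c\int_1^{T-1}k(x+i\pi)\,dx\longrightarrow+\infty,\qquad T\to+\infty.$$
The function $f(z)=\exp\Psi^{-1}\bigl(2\log\frac{1+z}{1-z}\bigr)$ omits every $-r_n$, and $(1-r)^2f(r)\to+\infty$ as $r\to1$.
\end{proof}

If one only assumes $\delta_n\to0$, Lemma \ref{lem:sequence} gives $H_K(R)\ge(\frac12-o(1))\log R$. So Theorem \ref{thm:euclid} also recovers the bounds of Cartwright and of Baernstein and Rochberg quoted in the introduction.

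\section{Circular symmetrization and integral means}\label{sec:means}

Symmetrization can bring two distant punctures very close together. They are then surrounded by a short closed geodesic, which pushes the exponent of convergence towards $1$. This is the reason why \eqref{eq:baernstein} fails.

\begin{proof}[Proof of Theorem \ref{thm:symm}(a)]
For small $\eps>0$ let $T(w)=(w+\eps)/(1+\eps w)$ and $\Omega_\eps=\D\setminus\{T(1/2),T(-1/2)\}$. These domains are all conformally equivalent, so there is $s\in(1/2,1)$ with $\delta(\Omega_\eps)<s$ for every $\eps$.

The two punctures of $\Omega_\eps^*$ are $-\frac12\pm\frac34\eps+O(\eps^2)$. By \eqref{eq:hempel}, the hyperbolic area of $\{|w+\frac12|<\eps\}\cap\Omega_\eps^*$ is bounded below by an absolute constant. Let $\chi$ equal $1$ on this disk, vanish for $|w+\frac12|\ge\frac14$, and be harmonic in between. Its Dirichlet integral tends to $0$ with $\eps$. Cutting $\chi$ off near the punctures changes both integrals in \eqref{eq:EPS} by as little as we wish. Hence $\delta(\Omega_\eps^*)\to1$. Fix $\eps$ with $\delta(\Omega_\eps^*)>s$, and let $f$ and $F$ cover $\Omega_\eps$ and $\Omega_\eps^*$, with $f(0)=F(0)=0$.

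The Green function of $\Omega_\eps$ with pole at $0$ is $\log(1/|w|)$. By Myrberg's formula (see \cite[Chapter XI]{Tsuji}), $f$ is therefore a Blaschke product. Its zeros $z_k$ satisfy $\sum(1-|z_k|)^s<+\infty$, so
$$\frac1{2\pi}\int_0^{2\pi}\log\frac1{|f(re^{i\theta})|}\,d\theta=\sum_k\min\left\{\log\frac1{|z_k|},\log\frac1r\right\}=O((1-r)^{1-s}).$$
By Jensen's inequality, the mean of $\Phi(\log|f|)$ over $|z|=r$ is at least $\Phi(0)-C(1-r)^{1-s}$.

The assumption on $\Phi$ implies $\Phi(-\log4)<\Phi(0)$. If \eqref{eq:baernstein} held for all $r$ near $1$, the set $\{\theta:|F(re^{i\theta})|<1/4\}$ would thus have measure $O((1-r)^{1-s})$. It would follow that
$$\int_{\{|F|<1/4\}}(1-|z|)^{s'-2}dA(z)<+\infty\qquad\text{for all }s'>s.$$
The region of integration contains disjoint hyperbolic disks of equal radii about the zeros of $F$. So $\delta(\Omega_\eps^*)\le s$, a contradiction.
\end{proof}

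\section{Circular symmetrization and Bergman numbers}\label{sec:bergman}

To prove Theorem \ref{thm:symm}(b) we repeat a pair of punctures periodically and compute $\bn_\alpha$ to first order as $\alpha\to-1$. Like the examples in \cite[Section 5]{CCR}, our domains are invariant under a dilation.

We identify $\C\setminus\{0\}$ with the cylinder $\C/2\pi i\Z$ by $w=e^\zeta$, $\zeta=x+iy$. Densities and derivatives are taken with respect to $\zeta$. For large $L$ and $1\le\rho<\pi$, let $D$ be the cylinder without the closed disks of radius $\rho$ centered at $i\pi+nL$, $n\in\Z$. We call these disks the obstacles. Functions that vanish on $\partial D$ are extended by zero, and $\bar u(x)$ denotes the mean of $u$ over the circle with abscissa $x$.

\subsection{The periodic harmonic function}
Up to a constant factor, there is exactly one positive harmonic function $u$ on $D$ that vanishes on $\partial D$ and is bounded on $\{x<0\}$. For existence, take a limit of normalized Green functions with poles tending to $x=+\infty$. For uniqueness, let $u_1,u_2$ be two such functions, and let $c_n$ be the minimum of $u_1/u_2$ on the circle $x=nL+5$. By the maximum principle, $u_1\ge c_nu_2$ to the left of this circle. So $c_n$ decreases to a limit $c$, and $u_1\ge cu_2$. Harnack's inequality gives $u_1-cu_2\le C(c_n-c)u_2$ on the $n$-th circle, and hence to its left. Thus $u_1=cu_2$.

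It follows that $u(\zeta+L)=e^{hL}u(\zeta)$ for some $h=h(\rho)\ge0$. Since $u$ is subharmonic and not harmonic on the cylinder, $\bar u$ is convex, non-decreasing and not constant. Hence $h>0$, and $\bar u$ is affine with positive slope on $[4,L-4]$. We normalize this slope to be $1$ and put
$$v(x,y)=u(L-x,y),\qquad\psi=uv,\qquad J=\int_0^{2\pi}(vu_x-uv_x)\,dy.$$
The function $\psi$ is $L$-periodic and even in $x$. The flux $J$ is the same on all circles that miss the obstacles.

\begin{lemma}\label{lem:psi}
The following hold, with constants independent of $L$ and $\rho$.
\begin{enumerate}[\hspace{0.5cm}\rm(a)]
\item $\Delta\psi=-2+O(Le^{-x})$ for $5\le x\le L/2$. The oscillation of $\psi$ on the circle $x=L/2$ is $O(L^2e^{-L/2})$, and $J=2\pi L+O(1)$.
\item $\psi\le CL$ for $|x|\le7$, and $|\nabla\psi|\le CL$ for $5\le|x|\le7$.
\item $h(1)\to0$ as $L\to+\infty$. For fixed $L$, $h(\rho)\to+\infty$ as $\rho\to\pi$.
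\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be harmonic in the full annulus $|x|<5$ and equal to $u$ on its boundary. Then $\bar P(4)\le\bar u(5)$. The function $P-u$ is non-negative and superharmonic. By Harnack's inequality it is at least $c\,\bar u(5)$ on the unit disk about $i\pi$, and therefore at least $c'\bar u(5)$ on $x=4$. So $1=\bar u(5)-\bar u(4)\ge c'\bar u(5)$. This shows that $\bar u(x)=x+O(1)$ on $[4,L-4]$. Harnack's inequality now gives $u=O(1)$ on $x=4$ and $u=O(L)$ on $x=L-4$. Expanding in a Fourier series,
$$|u-\bar u|+|\nabla(u-\bar u)|\le C(e^{-x}+Le^{x-L}),\qquad5\le x\le L-5.$$
Since $\Delta\psi=2\nabla u\cdot\nabla v$, this proves (a), as well as (b) for $5\le|x|\le7$.

Now let $\zeta_0\in D$ with $|\operatorname{Re}\zeta_0|\le5$, and let $g$ be the Green function of $D\cap\{|x|<7\}$ with pole $\zeta_0$. Let $B$ be the disk about $\zeta_0$ of radius $\frac12\min\{1,\dist(\zeta_0,\partial D)\}$. Koebe's theorem, applied to the complement of the central obstacle in the Riemann sphere, gives $g\le C$ on $\partial B$. By Harnack's inequality and the maximum principle, $g\le Cv/v(\zeta_0)$ outside $B$. Using this bound on $x=\pm6$, we find that the normal derivative of $g$ on $x=\pm7$ is at most $Cv/v(\zeta_0)$. The Poisson representation of $u$ then gives $u(\zeta_0)\le C\max_{|x|=7}\psi/v(\zeta_0)$. This completes (b).

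For (c), note that $e^{hL}=\bar u(L-5)/\bar u(-5)$ and $1\le\bar u(5)\le\bar u(L-5)\le CL$. If $\rho=1$, Harnack's inequality gives $\bar u(-5)\ge c\,\bar u(5)$, so $e^{hL}\le CL$. As $\rho\to\pi$, the passage beside the obstacle closes, while $u\le C$ on $x=5$. So $\bar u(-5)\to0$.
\end{proof}

\subsection{Adding punctures}
For a finite set $E\subset\{|x-L/2|\le1\}$, let $D_E=D\setminus(E+L\Z)$ and let $\lambda_E$ be its hyperbolic density. Define
$$\mathcal A(E)=\int\psi\,\lambda_E^2\,dA,$$
where the integral is taken over one period of $D$. It is finite, because $\psi=O(\dist(\cdot,\partial D)^2)$ near the obstacles. We now put $a=L/2+i\pi$ and
$$E_\eps=\{a,L/2+\eps\},\qquad E_\eps^*=\{a,a+\eps\},\qquad0<\eps<1.$$
Then $D_{E_\eps^*}$ is the circular symmetrization of $D_{E_\eps}$.

\begin{lemma}\label{lem:A}
If $L$ is large enough, then for every $\rho\in[1,\pi)$ there is $\eps\in(0,1)$ such that $\mathcal A(E_\eps)<\mathcal A(E_\eps^*)$.
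\end{lemma}

\begin{proof}
Let $\eta_b=\log(\lambda_{\{a,b\}}/\lambda_{\{a\}})\ge0$. By \eqref{eq:coth}, $\eta_b$ tends to $0$ at the obstacles and has at most logarithmic singularities at the punctures, uniformly in $b$. For $b\ne a$ we have $\Delta\eta_b=\lambda_{\{a,b\}}^2-\lambda_{\{a\}}^2-2\pi\delta_b$ in each period of $D$. Hence
\begin{equation}\label{eq:green}
\mathcal A(\{a,b\})-\mathcal A(\{a\})=2\pi\psi(b)+\int\eta_b\,\Delta\psi\,dA.
\end{equation}
No boundary terms appear: as $\psi$ vanishes to second order on $\partial D$, a cutoff at distance $d$ from $\partial D$ produces an error $O(d)$. By Hejhal's theorem and uniform integrability, the right side of \eqref{eq:green} is continuous in $b$, including at $b=a$, where $\eta_a=0$. Writing $\eta=\eta_{L/2}$, we get
$$\lim_{\eps\to0}\bigl(\mathcal A(E_\eps)-\mathcal A(E_\eps^*)\bigr)=2\pi\bigl(\psi(L/2)-\psi(a)\bigr)+\int\eta\,\Delta\psi\,dA.$$
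The first term is $O(L^2e^{-L/2})$. We show that the second tends to $-\infty$ as $L\to+\infty$, uniformly in $\rho$.

Since $D$ omits $i\pi$, \eqref{eq:hempel} gives $\lambda_D\ge1/(|x|+5)$. So the hyperbolic distance in $D$ from $\zeta$ to the punctures is at least $\log\frac{L/2+5}{|x|+5}$. By \eqref{eq:coth},
\begin{equation}\label{eq:eta}
0\le\eta\le C(|x|+5)/L,\qquad|x|\le L/4.
\end{equation}
On the period $|x|\le L/2$, take a smooth function $\chi(x)$ with values in $[0,1]$, equal to $1$ for $|x|\le5$ and to $0$ for $|x|\ge6$. The extension of $\eta$ by zero is subharmonic in $|x|<7$. By \eqref{eq:eta}, its Riesz mass in $|x|\le6$ is $O(1/L)$. Integrating by parts as before and using Lemma \ref{lem:psi}(b),
$$\int\eta\,\Delta(\chi\psi)\,dA=\int\chi\psi\,\Delta\eta\,dA\le C.$$
By Lemma \ref{lem:psi} and \eqref{eq:eta}, $\eta\,\Delta((1-\chi)\psi)\le C|x|e^{-|x|}$ for $5\le|x|\le L/4$. On the rest of the period, $\Delta\psi\le-1$. Therefore
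$$\int\eta\,\Delta\psi\,dA\le C-\int_{|x-L/2|<L/4}\eta\,dA.$$

Translate by $-L/2$ and let $L\to+\infty$, with $\rho$ varying arbitrarily. In the $w$-plane, the two domains that define $\eta$ converge to $\C\setminus\{0,1,-1\}$ and $\C\setminus\{0,-1\}$. The first of these covers $\C\setminus\{0,1\}$ by $w\mapsto w^2$. So Hejhal's theorem and \eqref{eq:cusp} show that $\eta$ converges pointwise to a function $\eta_\infty\ge0$ with
$$\eta_\infty=\log\frac{|x|+\log16+o(1)}{|x|+\log4+o(1)}\sim\frac{\log4}{|x|},\qquad|x|\to+\infty.$$
This function is not integrable, and Fatou's lemma finishes the proof.
\end{proof}

\subsection{The Bergman numbers near $\alpha=-1$}
The quantity $\mathcal A(E)$ turns out to control the first variation of $\bn_\alpha$.

\begin{lemma}\label{lem:first}
Fix $E$, a large $L$, and $\rho_0\in[1,\pi)$, and put $\mu=(\alpha+1)(\alpha+2)$. The function $h$ is continuous at $\rho_0$. As $\alpha\to-1$ and $\rho\to\rho_0$,
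$$\bn_\alpha(D_E)=h(\rho)+\mu\left(\frac{\mathcal A(E)}{LJ}+o(1)\right),$$
where $\mathcal A(E)$ and $J$ are evaluated at $\rho_0$.
\end{lemma}

\begin{proof}
Let $q=\alpha+2$, and let $Q_{q-1}$ be the Legendre function of the second kind. The function $g(z)=Q_{q-1}(\cosh d_\D(0,z))$ is positive and solves $\Delta g=\mu\lambda_\D^2g$ in $\D\setminus\{0\}$. Away from the origin it is comparable to $\log^q(1/|z|)$. Sum $g$ over the fibers of a covering map of $D_E$ that sends $0$ to $\zeta=0$. This gives a positive solution $G$ of $\Delta G=\mu\lambda_E^2G$ in $D_E\setminus\{0\}$ that is comparable to $N_q$ on $x\ge1$. By Lemma \ref{lem:U}, its extension by zero is continuous, bounded and subharmonic in $x>1$.

Let $J_n=\int(Gu_x-uG_x)\,dy$, taken over the circle $x=nL+5$. The Riesz measure of $G$ has no mass at the punctures, and both $G$ and $u$ vanish on the obstacles. So Green's formula gives
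\begin{equation}\label{eq:flux}
J_n-J_{n+1}=\mu\int_{nL+5<x<(n+1)L+5}\lambda_E^2\,G\,u\,dA.
\end{equation}

Take any sequences $\mu_k\to0$, $\rho_k\to\rho_0$ and $n_k\to+\infty$. With $G$ formed for the $k$-th parameters, put $G_k(\zeta)=G(\zeta+n_kL)/G(n_kL+5)$. By Harnack's inequality and interior estimates, a subsequence converges locally in $C^1$ to a positive harmonic function on the domain $D_E$ with parameter $\rho_0$. To the right of any fixed circle $x=mL+5$, the maximum principle bounds $G_k$ by its maximum on that circle. So the limit is bounded on $\{x>0\}$ and extends across the punctures. Comparison with a logarithm in a thin annulus around an obstacle shows that $G_k$ is at most a fixed multiple of the distance to that obstacle. By uniqueness, the limit is $v/v(5)$. The same argument shows that $u$, and hence $h$, depends continuously on $\rho$.

We can pass to the limit in \eqref{eq:flux} by dominated convergence. Indeed, the densities converge by Hejhal's theorem. The normalized integrands are uniformly bounded near the obstacles. Near a puncture they are bounded by a constant times the square of the density of a fixed punctured disk. Thus, as $\mu\to0$, $\rho\to\rho_0$ and $n\to+\infty$ independently,
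$$\frac{J_n-J_{n+1}}{\mu J_n}\longrightarrow\frac{\mathcal A(E)}J,\qquad\frac{J_n}{(Gu)(nL+5)}\longrightarrow\frac J{\psi(5)}>0.$$
Let $\kappa>0$. For $(\mu,\rho)$ close enough to $(0,\rho_0)$, summing the values of $\log(J_n/J_{n+1})$ gives
$$\left|-\log G(nL+5)-nLh(\rho)-n\mu\,\frac{\mathcal A(E)}J\right|\le\kappa n\mu+O(1),\qquad n\to+\infty.$$
By Harnack's inequality, the same holds for the maximum of $G$ on the circle $x=nL+5$. The maximum of $G$ on a circle is a non-increasing function of $x$, so the lemma follows from Proposition \ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symm}(b)]
Given $p>0$, fix $L$ so large that Lemmas \ref{lem:A} and \ref{lem:first} apply and $h(1)<p$. Since $h$ is continuous and $h(\rho)\to+\infty$ as $\rho\to\pi$, there is a least $\rho_0\in(1,\pi)$ with $h(\rho_0)=p$. Choose $\eps$ as in Lemma \ref{lem:A} for $\rho_0$, and then a number $\sigma$ with
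$$\frac{\mathcal A(E_\eps)}{LJ}<\sigma<\frac{\mathcal A(E_\eps^*)}{LJ}.$$
For $1\le\rho<\rho_0$ we have $h(\rho)<p$. Define $\alpha>-1$ by $(\alpha+1)(\alpha+2)\sigma=p-h(\rho)$. Then $\alpha\to-1$ as $\rho\to\rho_0$. By Lemma \ref{lem:first}, for $\rho$ close to $\rho_0$,
$$\bn_\alpha(D_{E_\eps})<p<\bn_\alpha(D_{E_\eps^*}).$$
If $f$ and $F$ cover these two domains and send $0$ to $w=1$, then $F\in A^p_\alpha$ and $f\notin A^p_\alpha$. Hence $M_p(r,f)/M_p(r,F)$ is unbounded.
\end{proof}

\begin{remark}
These examples have $\alpha$ close to $-1$. We do not know whether $\bn_\alpha(\Omega^*)\le\bn_\alpha(\Omega)$ holds for all domains once $\alpha$ is large enough.
\end{remark}

\end{document}
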